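# A short proof that the regularity of integral closures of powers of a monomial ideal stabilizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a monomial ideal in $r$ variables, generated in degrees at most $d$. Hoa proved that $\operatorname{reg}\overline{I^n}$ is linear for $n\ge (r+1)(r+2)r^rd^{2r^2}$. We give a short, self-contained proof that uses no integer programming and lowers the threshold to $r^2d^{r-2}$. We also give short proofs, with smaller thresholds, of Hoa's companion theorems on parametric integer programs, $a_i$-invariants and symbolic powers.

## 1. Introduction

Let $R=K[X_1,\dots,X_r]$, where $K$ is any field and $r\ge2$ (the case $r=1$ is trivial). Let $I$ be a nonzero proper monomial ideal generated in degrees at most $d$. Write $|x|=x_1+\dots+x_r$.

### Known results

The eventual linearity of $\operatorname{reg}I^n$ and $\operatorname{reg}\overline{I^n}$ goes back to Cutkosky–Herzog–Trung [CHT] and Kodiyalam [K]. Hoa and Trung [HT1, Theorem 4.10] showed that $pn\le\operatorname{reg}\overline{I^n}\le pn+\dim R/I$, where $p$ is the eventual slope. The main theorem of Hoa's paper [H, Theorem 3.13] adds that $\operatorname{reg}\overline{I^n}$ is linear for
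$$n\ge (r+1)(r+2)r^rd^{2r^2}.$$
Trung and Zhu [TZ] recently obtained a threshold for all homogeneous ideals. Their proof uses cone decompositions and Frobenius presentations, and their bound is doubly exponential in $r$. For monomial ideals they quote Hoa's bound. I know of no smaller bound or shorter proof in the literature.

### What is new

**Theorem A.** *Let $p$ be the maximum of $|v|$ over the vertices $v$ of the Newton polyhedron of $I$, so that $1\le p\le d$. There is an integer $e$ such that*
$$\operatorname{reg}\overline{I^n}=pn+e\qquad\text{for all } n\ge r^2p^{r-2}.$$
*Moreover, $pn\le\operatorname{reg}\overline{I^n}\le pn+\dim R/I$ for all $n\ge1$. In particular, $0\le e\le\dim R/I$.*

This contains every assertion of [H, Theorem 3.13].

Hoa's proof converts local cohomology into families of integer programs and proves an effective quasi-linearity theorem for them. It then compares their slopes and invokes [HT1] to pass from quasi-linear to linear.

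Our proof rests on one observation. If $\alpha$ is a multidegree of a syzygy of $\overline{I^n}$, then Carathéodory's theorem gives a lattice point $v$ of the Newton polyhedron that occurs in $\alpha$ with weight at least $n/r$. Replacing $(\alpha,n)$ by $(\alpha\pm v,n\pm1)$ does not change the Koszul complex in that multidegree: the slack of a facet through $v$ is unchanged, and all other facets are far away. Eventual linearity and the Hoa–Trung inequalities are proved along the way.

The proof of Theorem A is complete at the end of Section 3. Sections 4 and 5 prove stronger forms of the other main results of [H]. Their notation is defined there.

| Result in [H] | Threshold in [H] | Threshold here |
|---|---|---|
| Thm 3.13: $\operatorname{reg}\overline{I^n}$ | $(r+1)(r+2)r^rd^{2r^2}$ | $r^2d^{r-2}$ |
| Thm 2.12: integer programs | $(r+1)D'(D-1)+(r+2)\Delta-D$ | $\Delta_0+D(D+r-1)$ |
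| Thm 3.11(i): $a_i(R/\overline{I^n})$ | at least $2r^2D^3$ | $r(r+1)D^3$ |
| Thm 3.11(ii): $a_i(R/\overline{I^n})$ | $2r^{2+3r/2}d^{3r^2}$ | $(r+1)r^{1+3r/2}d^{3r(r-1)}$ |
| Thm 3.17: symbolic powers | $2r^{2+3r/2}$ | $(r+1)r^{1+3r/2}$ |

Section 6 shows that the exponent $r-2$ in Theorem A is optimal for $r=3$.

### Borrowed ideas

Lemma 1 is a variant of the facet estimates in [T], [HT2] and [H]. The reduction to one generating degree by truncation also appears in [TZ, §2]. Fact (K) below is the upper Koszul complex [MS, Theorem 1.34], and fact (C) is the observation underlying Takayama's formula [Ta]. Splitting off a generator with a large Carathéodory coefficient is classical in the theory of Hilbert bases [S, Chapters 16–17], and rescaling multidegrees is a standard device for integral closures. The pigeonhole step in Section 4 and the integer programs in Section 5 follow [H].

## 2. Preliminaries

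Let $\varepsilon_1,\dots,\varepsilon_r$ be the unit vectors, and put $\varepsilon_F=\sum_{j\in F}\varepsilon_j$ for $F\subseteq[r]$. For a rational polyhedron $P\subseteq\mathbb R_+^r$ with $P+\mathbb R_+^r=P$, let $J(P)$ be the ideal spanned by the monomials $X^\alpha$ with $\alpha\in P$. If $P$ is the Newton polyhedron of $I$, then $\overline{I^n}=J(nP)$ [HS, §1.4].

Put $\mathfrak m=(X_1,\dots,X_r)$ and $a_i(M)=\sup\{k:H^i_{\mathfrak m}(M)_k\neq0\}$. This is less than $+\infty$ for finitely generated $M$. For a nonzero proper monomial ideal $J$ we use the two standard descriptions of regularity [E, Chapter 4]:
$$\operatorname{reg}J=\max\{|\alpha|-i:\operatorname{Tor}_i(J,K)_\alpha\ne0\}=1+\max_{i\le\dim R/J}\bigl(a_i(R/J)+i\bigr).$$

Two facts can be read off from the complexes that compute these modules.

**(K)** In degree $\alpha\in\mathbb Z^r$, the Koszul complex of $J(nP)$ has a basis indexed by
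$$\mathcal K(\alpha,n)=\{F\subseteq[r]:\alpha-\varepsilon_F\in nP\},$$
and its differential is the simplicial boundary map. So $\operatorname{Tor}_i(J(nP),K)_\alpha$ depends only on $\mathcal K(\alpha,n)$. It vanishes unless $\alpha\in nP$.

**(C)** Write $P=\{x\ge0:Ax\ge b\}$, where $A$ is nonnegative with rows $A_l$. The *type* of $(\alpha,n)$ is the pair $(G,T)$, where
$$G=\{j:\alpha_j<0\},\qquad T=\{l: A_l\text{ vanishes on }G\text{ and }A_l\alpha<nb_l\}.$$
Localize $R/J(nP)$ at $\prod_{j\in F}X_j$. The component of degree $\alpha$ is $K$ if $G\subseteq F$ and some row in $T$ vanishes on $F$, and it is $0$ otherwise. By the Čech complex, $H^i_{\mathfrak m}(R/J(nP))_\alpha$ therefore depends only on the type. It vanishes unless $T\neq\emptyset$ and $|G|\le i\le r$.

**Lemma 1.** *Let $P=\operatorname{conv}V+\mathbb R_+^r$, where $\emptyset\ne V\subset\mathbb N^r$, $p\ge 1$, and $|v|\le p$ for all $v\in V$. Every facet of $P$ is defined by an inequality $a\cdot x\ge b$ with $a\in\mathbb N^r$, $b\in\mathbb N$ and all $a_j\le p^{r-1}$. If $|v|=p$ for all $v\in V$, one can take all $a_j\le p^{r-2}$.*

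*Proof.* An inner normal $a$ of the facet is nonnegative. Let $U$ be its support and $t=|U|$. The facet is the convex hull of some points of $V$ plus the cone on $\{\varepsilon_j:j\notin U\}$. So the hyperplane $a\cdot x=b$ in $\mathbb R^U$ is affinely spanned by the projections $v_1,\dots,v_t$ of $t$ points of $V$.

By Cramer's rule, we may scale so that $b$ and the $a_j$ with $j\in U$ are the absolute values of the maximal minors of the matrix with rows $(v_k,1)$. Then $a_j$ is $(t-1)!$ times the volume of a simplex contained in $\{x\in\mathbb R_+^{t-1}:|x|\le p\}$. Hence $a_j\le p^{t-1}$.

This proves everything except the last claim when $t=r$. In that case the facet lies in the hyperplane $|x|=p$, and we take $a=(1,\dots,1)$. ∎

## 3. Proof of Theorem A

Let $P$ be the Newton polyhedron of $I$, and put $\rho(n)=\operatorname{reg}J(nP)$. If $v$ is a vertex of $P$, then $nv$ is a vertex of $nP$, so $X^{nv}$ is a minimal generator of $J(nP)$. Hence
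$$\rho(n)\ge pn\qquad(n\ge1).\tag{1}$$

### Step 1. Reduction to one degree

Let $P'=\{x\in P:|x|\ge p\}$. Then $J(nP)/J(nP')$ has finite length and lives in degrees below $pn$. By (1) and the long exact sequence of local cohomology, $\operatorname{reg}J(nP')=\rho(n)$.

Let $V=\{v\in P\cap\mathbb N^r:|v|=p\}$. We claim that $P'=\operatorname{conv}V+\mathbb R_+^r$. The inclusion $\supseteq$ is clear. Conversely, write $x\in P'$ as $\sum_v\mu_vv+\theta w$, where the sum is a convex combination of vertices of $P$, and $\theta\ge0$, $w\ge0$, $|w|=1$. Since $|x|\ge p$, we have $\theta\ge\sum_v\mu_v(p-|v|)$. Therefore
$$x\ \ge\ \sum_{v,j}\mu_vw_j\bigl(v+(p-|v|)\varepsilon_j\bigr)\in\operatorname{conv}V .$$

### Step 2. Linearity

Put $W=rp^{r-2}$. Let $t=\pm1$, and suppose that $n$ and $n+t$ are both at least $rW$. We show that
$$\rho(n+t)\ge\rho(n)+tp.\tag{2}$$

Choose $i$ and $\alpha$ with $\operatorname{Tor}_i(J(nP'),K)_\alpha\ne0$ and $|\alpha|-i=\rho(n)$. Then $\alpha\in nP'$. Since $V$ lies in a hyperplane, Carathéodory's theorem gives
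$$\alpha\ge\lambda_1v_1+\dots+\lambda_rv_r,\qquad v_k\in V,\quad\lambda_k\ge0,\quad\sum_k\lambda_k=n.$$
We may assume $\lambda_1\ge n/r$. Put $v=v_1$. We have $\lambda_1\ge W$, and the inequality is strict if $t=-1$. Thus $\lambda_1+u>W-1$ for both $u\in\{0,t\}$.

Let $F\subseteq[r]$, and let $a\cdot x\ge b$ be a facet inequality of $P'$ as in Lemma 1, so that $a\cdot\varepsilon_F\le W$. Put $\sigma=a\cdot v-b\in\mathbb N$, and note that $a\cdot\alpha-nb\ge\lambda_1\sigma$. For $u\in\{0,t\}$, consider the integer
$$s(u)=a\cdot(\alpha+uv-\varepsilon_F)-(n+u)b=(a\cdot\alpha-nb)+u\sigma-a\cdot\varepsilon_F .$$

- If $\sigma=0$, then $s(t)=s(0)$.
- If $\sigma\ge1$, then $s(u)\ge(\lambda_1+u)\sigma-W>-1$, so $s(0)$ and $s(t)$ are both nonnegative.

In either case, $s(0)\ge0$ if and only if $s(t)\ge0$. This holds for every facet and every $F$, so for the polyhedron $P'$ we have
$$\mathcal K(\alpha+tv,n+t)=\mathcal K(\alpha,n).$$
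By (K), $\operatorname{Tor}_i(J((n+t)P'),K)_{\alpha+tv}\neq0$. Since $|v|=p$, this proves (2).

Using (2) with both signs gives $\rho(n+1)=\rho(n)+p$ for $n\ge rW$. So $\rho(n)=pn+e$ for all $n\ge r^2p^{r-2}$, and $e\ge0$ by (1).

### Step 3. The upper bound

Let $n\ge1$ and suppose that $H^i_{\mathfrak m}(R/J(nP))_\alpha\ne0$. For large $m$, the pair $(m\alpha+e\varepsilon_1,\,mn)$ has the same type as $(\alpha,n)$. Indeed, the inequalities $\alpha_j\ge0$ and $A_l\alpha\ge nb_l$ that hold continue to hold, because $e\ge0$. Those that fail continue to fail, because $m$ is large. By (C) and Step 2,
$$m|\alpha|+e\le\rho(mn)-1=pmn+e-1.$$
Hence $|\alpha|<pn$. Thus $a_i(R/J(nP))\le pn-1$ for every $i$, and $\rho(n)\le pn+\dim R/I$. ∎

## 4. Parametric integer programs

In this section $r\ge1$. Let $A\in\mathbb Z^{s\times r}$, $b,c\in\mathbb Z^s$ and $f\in\mathbb Z^r$. Assume that $\mathcal P=\{x\ge0:Ax\le b\}$ is nonempty and that $\varphi=\max_{x\in\mathcal P}f\cdot x$ is finite. Put
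$$M_n=\sup\{f\cdot x:x\in\mathbb N^r,\ Ax\le nb+c\},\qquad\sup\emptyset=-\infty.$$
Let $D$ and $\Delta_0$ be the largest absolute values of the minors of $A$ and of $[A\ c]$ respectively, counting the empty minor as $1$. Let $S$ be the set of integers $h\ge1$ such that $h\mathcal P$ contains an integer point $x$ with $f\cdot x=\varphi h$.

By Cramer's rule, each vertex of $\mathcal P$ has a common denominator at most $D$. An optimal vertex shows that $S$ contains some $h\le D$. Put $\delta=\gcd S$.

**Theorem B.** *We have $M_n<\infty$ for all $n\geq 0$, and*
$$M_{n+\delta}=M_n+\varphi\delta\qquad\text{for all }n\ge N:=\Delta_0+D(D+r-1).$$
*If some $x^0\ge0$ satisfies every inequality of $Ax\le b$ strictly, then $M_n$ is finite for all $n\ge N$.*

*Proof.* Let $Q=\{(x,y)\in\mathbb R_+^{r+1}:Ax\le yb+c\}$ and $C=\{(x,y)\in\mathbb R_+^{r+1}:Ax\le yb\}$. Call $y$ the *height*, and put $g(x,y)=\varphi y-f\cdot x$. Then $g\ge0$ on $C$. Since $Q$ is empty or a polytope plus $C$, the function $g$ is bounded below on $Q$. Hence $M_n<\infty$, and $E(n):=\varphi n-M_n$ is the minimum of $g$ over the lattice points of $Q$ of height $n$ (or $+\infty$ if there are none). Since $Q+C\subseteq Q$,
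$$E(n+k)\le E(n)\qquad(n\ge0,\ k\in S).\tag{3}$$

Fix $h\in S$ with $h\le D$, and let $n\ge N$. We show that $E(n)\le E(n+h)$.

Let $z\in Q$ be a lattice point of height $n+h$. By Cramer's rule, the vertices of $Q$ have height at most $\Delta_0$. The extreme rays of $C$ of positive height correspond to the vertices of $\mathcal P$, so they are spanned by integer vectors of height at most $D$. Carathéodory's theorem gives
$$z=q+\sum_k\lambda_ku_k$$
with at most $r+1$ terms in the sum. Here $\lambda_k\ge0$, the $u_k\in C$ are integer vectors with heights in $[1,D]$, and $q\in Q$ has height at most $\Delta_0$. Rays of height zero have been absorbed into $q$.

Now $n+h-\Delta_0-D(h+r)\ge(D-1)(D-h)\ge0$. So $\sum\lambda_k\ge h+r$, and hence $\sum\lfloor\lambda_k\rfloor\ge h$. List $h$ vectors, using each $u_k$ at most $\lfloor\lambda_k\rfloor$ times. Two of the $h+1$ partial sums of the list have heights congruent modulo $h$. Their difference $u$ has height $mh$ for some $m\ge1$. Since $z-u\in Q$, inequality (3) gives
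$$E(n)\le E(n+h-mh)\le g(z-u)\le g(z).$$
Thus $E(n)\le E(n+h)$, and equality holds by (3).

For $k\in S$ and $n\ge N$ we now have $E(n)\ge E(n+k)\ge E(n+hk)=E(n)$. So every element of $S$ is a period of $E$ on $n\ge N$, and therefore so is $\delta$.

Finally, if $x^0$ exists, then $\lceil nx^0\rceil$ is feasible for all large $n$. By periodicity, $M_n$ is finite for all $n\ge N$. ∎

**Comparison with [H, Theorem 2.12].** There $D'$ and $\Delta$ denote the largest absolute minors of $[A\ b]$ and $[A\ b\ c]$. Since $D\le D'$ and $D\le\Delta_0\le\Delta$,
$$(r+1)D'(D-1)+(r+2)\Delta-D\ \ge\ D(D-1)+\Delta_0+rD=N.$$
The period in [H] is the gcd of a subset of $S$, so it is a multiple of $\delta$. The hypothesis in [H] that $\mathcal P$ is full-dimensional supplies $x^0$ once the zero rows of $[A\ b]$ are discarded. Such a row is either vacuous or makes every program infeasible, a case tacitly excluded in [H].

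## 5. The $a_i$-invariants and symbolic powers

Again let $r\ge2$. Call a function *quasi-linear with one slope* on a range of integers if on that range it is identically $-\infty$, or is a linear function plus a periodic function.

**Theorem C.** *Let $P=\{x\ge0:Ax\ge b\}$, where $A\in\mathbb N^{s\times r}$ has no zero row and $b\in\mathbb N^s$. Let $D$ be the largest absolute minor of $A$. Then $\operatorname{reg}R/J(nP)$ and every $a_i(R/J(nP))$ are quasi-linear with one slope for $n\ge r(r+1)D^3$.*

*Proof.* Fix a type $(G,T)$ of some pair $(\alpha,n_0)$ with $H^i_{\mathfrak m}(R/J(n_0P))_\alpha\ne0$. Let $L$ be the set of rows vanishing on $G$. The supremum of $|\beta|$ over all $\beta$ such that $(\beta,n)$ has this type is $M_n-|G|$, where
$$M_n=\sup\bigl\{|x|:x\in\mathbb N^{[r]\setminus G},\ \ A_lx\le nb_l-1\ (l\in T),\ \ A_lx\ge nb_l\ (l\in L\setminus T)\bigr\}.\tag{4}$$
This is a program as in Section 4, and $c$ has entries $0$ and $-1$.

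Its polyhedron $\mathcal P$ contains the projection of $\alpha/n_0$ plus any small nonnegative vector, so it is full-dimensional. It is also bounded. Otherwise some $j\notin G$ would occur in no row of $T$. All the pairs $(\alpha+m\varepsilon_j,n_0)$ with $m\ge0$ would then have the same type, contradicting $a_i<\infty$.

So Theorem B applies. Expanding along the column $c$ gives $\Delta_0\le(r+1)D$, and hence $N\le D(D+2r)\le r(r+1)D^3$. We claim that
$$\varphi n-r^2D\le M_n\le\varphi n\qquad(n\ge N).\tag{5}$$
The upper bound holds because $c\le0$. By periodicity, it suffices to prove the lower bound for large $n$.

Let $w$ be an optimal vertex of $\mathcal P$. Choose a basis $(y_k)$ of $\mathbb R^{[r]\setminus G}$ among the directions of the edges leaving $w$. By Cramer's rule, we may take the $y_k$ to be integer vectors with entries of absolute value at most $D$. Write $nw=\sum\mu_ky_k$, and consider the lattice point
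$$x=\sum_k(\lfloor\mu_k\rfloor+1)y_k=nw+\sum_k\theta_ky_k,\qquad0<\theta_k\le1.$$
It strictly satisfies the inequalities of $n\mathcal P$ that are tight at $nw$, because the $y_k$ form a basis and all $\theta_k>0$. For large $n$ it also satisfies the other inequalities strictly. By integrality it is feasible for (4), and $|x|\ge\varphi n-r^2D$. This proves (5).

By (C), each function in the theorem is the maximum of finitely many functions $M_n+\kappa$. Here $\kappa=-|G|\in[-r,0]$ for $a_i$, and $\kappa=i-|G|\in[0,r]$ for the regularity. The slopes $\varphi=|w|$ have denominators at most $D$. So if $\varphi>\varphi'$ are two slopes and $n\ge r(r+1)D^3$, then
$$(\varphi-\varphi')n\ge n/D^2\ge r^2D+r.$$
By (5), the maximum is then attained by a function of the largest slope. A maximum of finitely many periodic functions is periodic, which finishes the proof. ∎

The proof only needs $D$ to bound the minors of the matrices in (4). These are the matrices $\widetilde A$ of [H]. Since $r(r+1)\le2r^2$, we obtain [H, Theorem 3.11(i)]. The next corollary contains [H, Theorems 3.11(ii) and 3.17].

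**Corollary D.**

1. *Every $a_i(R/\overline{I^n})$ is quasi-linear with one slope for $n\ge(r+1)r^{1+3r/2}d^{3r(r-1)}$.*
2. *If $I$ is square-free, then $\operatorname{reg}I^{(n)}$ and every $a_i(R/I^{(n)})$ are quasi-linear with one slope for $n\ge(r+1)r^{1+3r/2}$.*

*Proof.* For the Newton polyhedron, Lemma 1 and Hadamard's inequality give $D\le r^{r/2}d^{r(r-1)}$. For square-free $I$ we have $I^{(n)}=J(nP)$, where the rows of $A$ are the $0/1$ incidence vectors of the minimal primes of $I$ and $b=(1,\dots,1)$. In that case $D\le r^{r/2}$. Apply Theorem C. ∎

## 6. Sharpness in three variables

**Proposition E.** *Let $m\ge2$ and $I=(x,y)(x^mz,y^{m+1})\subset K[x,y,z]$, so that $p=d=m+2$. Then $\operatorname{reg}\overline{I^n}=pn$ for $n\ge m$, but not for $n=m-1$.*

Thus linearity starts exactly at $d-2$, while Theorem A gives the bound $9d$.

*Proof.* The monomial $x^ay^bz^c$ lies in $\overline{I^n}$ if and only if some real $t\in[0,n]$ satisfies
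$$c\ge t,\qquad a\ge mt,\qquad b\ge(m+1)(n-t),\qquad a+b\ge pn-t.$$
It lies in $I^n$ if and only if some integer $t\in[0,n]$ does. Suppose the solutions $t$ form a nonempty subset of $(k,k+1)$ for an integer $k$. Then
$$a\le m(k+1)-1,\qquad b\le(m+1)(n-k)-1,\qquad a+b\ge pn-k,$$
which forces $n\le m-2$. So for $n\ge m-1$ we have $\overline{I^n}=I^n$, with minimal generators
$$g(a,t)=x^ay^{pn-a-t}z^t,\qquad0\le t\le n,\quad mt\le a\le mt+n.$$

Let $n=m-1$. A linear binomial syzygy joining different values of $t$ would join $g(a,t)$ to $g(a,t-1)$ or $g(a+1,t-1)$, and neither is a generator. A linear presentation would therefore make $I^n$ a direct sum of $n+1\ge2$ nonzero ideals, which is impossible in a domain. Hence $\operatorname{reg}I^n>pn$.

Let $n\ge m$, and order the generators lexicographically by $(t,a)$. For any $g=g(a,t)$ other than the first, consider the colon ideal $(\text{earlier generators}):g$. It is generated by monomials in $x$ and $y$. It contains $y$, because $yg=x\,g(a-1,t)$ if $a>mt$, and $yg=z\,g(a,t-1)$ if $a=mt$.

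If the colon ideal is larger than $(y)$, then some earlier generator has $y$-exponent at most $pn-a-t$. That generator has a smaller $z$-exponent, so $pn-a-t\ge(m+1)(n-t+1)$. Then $g(a+1,t-1)$ is a generator, and the colon ideal is $(x,y)$.

So $I^n$ has linear quotients. An ideal generated in one degree with linear quotients has a linear resolution [CH, Lemma 4.1]. Hence $\operatorname{reg}I^n=pn$. ∎

I do not know whether the exponent $r-2$ is optimal for $r\ge4$.

## References

- [CH] A. Conca, J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003), 137–152.
- [CHT] S. D. Cutkosky, J. Herzog, N. V. Trung, *Asymptotic behaviour of the Castelnuovo–Mumford regularity*, Compositio Math. 118 (1999), 243–261.
- [E] D. Eisenbud, *The Geometry of Syzygies*, Springer, 2005.
- [H] L. T. Hoa, *Asymptotic behavior of integer programming and the stability of the Castelnuovo–Mumford regularity*, Math. Program. 193 (2022), 157–194; arXiv:2011.01067. Theorem numbers refer to the arXiv version.
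- [HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.
- [HT1] L. T. Hoa, T. N. Trung, *Partial Castelnuovo–Mumford regularities of sums and intersections of powers of monomial ideals*, Math. Proc. Cambridge Philos. Soc. 149 (2010), 229–246.
- [HT2] L. T. Hoa, T. N. Trung, *Stability of depth and Cohen–Macaulayness of integral closures of powers of monomial ideals*, arXiv:1706.07603.
- [K] V. Kodiyalam, *Asymptotic behaviour of Castelnuovo–Mumford regularity*, Proc. Amer. Math. Soc. 128 (2000), 407–411.
- [MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
- [S] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
- [T] T. N. Trung, *Stability of associated primes of integral closures of monomial ideals*, J. Combin. Theory Ser. A 116 (2009), 44–54.
- [Ta] Y. Takayama, *Combinatorial characterizations of generalized Cohen–Macaulay monomial ideals*, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005), 327–344.
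- [TZ] T. N. Trung, G. Zhu, *Regularity and stabilization of integral closures of powers of homogeneous ideals*, arXiv:2611.24686.
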